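\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tw}{\mathrm{tw}_I}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Mix}{\textsc{Mix}}
\newcommand{\Eval}{\textsc{Eval}}

\title{Near-Linear Algorithms for Separable Convex Integer Programs of Small Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Separable Convex IPs of Small Treewidth}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimization of a separable convex function over
$\{x\in\Z^n \mid Ax=b,\ l\le x\le u\}$. Near-linear algorithms are known when $A$ has small
coefficients and small primal or dual treedepth. We show that small \emph{treewidth} is enough,
as long as every Graver element of $A$ puts a small load on every row. This class contains both
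treedepth classes, and also flows and $b$-matchings in graphs of small treewidth. Our algorithm
runs in time $n\,\mathrm{polylog}(n)\log U\log F$, where $U$ and $F$ are the ranges of the
variables and of the objective. The previous bound for this class was quadratic in~$n$.

Second, we prove that matrices of small treewidth and small subdeterminants have Graver elements
whose entries are bounded independently of $n$. We obtain the same running time for them, in
place of a polynomial whose degree grows with the width. Third, for arbitrary matrices we reduce
the convex problem to $O(\log F)$ integer linear programs, which are of near-linear size when the
Graver elements have small entries.

The main tools are a rounding procedure on tree decompositions with logarithmic discrepancy, and a
dynamic program which stores few partial solutions and interpolates between them.

\keywords{integer programming, parameterized complexity, Graver basis, treewidth, bounded
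subdeterminants}
\end{abstract}

\section{Introduction}

This paper is about the problems
\begin{gather}
\min\{f(x)\mid Ax=b,\ l\le x\le u,\ x\in\Z^n\}, \tag{IP}\label{IP}\\
\min\{cx\mid Ax=b,\ l\le x\le u,\ x\in\Z^n\}, \tag{ILP}\label{ILP}
\end{gather}
where $A\in\Z^{m\times n}$, the vectors $b,l,u$ are integral, and $f(x)=\sum_j f_j(x_j)$ with
convex functions $f_j\colon\Z\to\Z$ given by evaluation oracles. Oracle calls and arithmetic
operations have unit cost. We assume $m\le n$; otherwise read $n+m$ for $n$. We put
$U:=2+\|u-l\|_\infty$ and $F:=2+\max f-\min f$, where the extrema are taken over the integer
points of the box $[l,u]$.

Both problems are fixed-parameter tractable in $\|A\|_\infty$ and the primal or dual treedepth
of~$A$~\cite{KLO,EHKKLO}. For these classes the dependence on $n$ is now near-linear. This was
shown for \eqref{ILP} by Cslovjecsek et al.~\cite{C1,C2}, and for \eqref{IP} by Hunkenschr\"oder,
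Kouteck\'y, Levin and Vu~\cite{HKLV}.

Small treedepth is a severe restriction, because it forbids long paths. It excludes a flow
problem on a ladder, or a production plan over many periods. The usual measure of sparsity which
allows such structure is treewidth. We use the treewidth $\tw(A)$ of the \emph{incidence graph},
whose vertices are the rows and columns of $A$ and whose edges are the non-zero entries. It
exceeds neither the primal nor the dual treewidth by more than one.

Treewidth and $\|A\|_\infty$ alone do not give tractability, since \textsc{Subset Sum} can be
written with both bounded by repeated doubling. One also has to control the Graver basis $\G(A)$.
Let $g_\infty(A):=\max_{g\in\G(A)}\|g\|_\infty$, and define the \emph{load} of $A$ as
\[
\nu(A):=\max\Big\{g_\infty(A),\ \max_{g\in\G(A)}\ \max_{i\in[m]}\ \sum_j|A_{ij}g_j|\Big\}.
\]
The load alone does not give tractability either. The constraints $x_i+x_j+s_{ij}=1$ of
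\textsc{Independent Set} have load at most $4$, as one sees by slicing a kernel vector along the
level sets of $|x|$. If both $\tw(A)$ and $\nu(A)$ are small, then a best Graver step is found in
linear time by dynamic programming, and $O(n\log F)$ steps reach an
optimum~\cite{JK,KLO,EHKKLO}. This takes time quadratic in $n$.

\subsection{Our Contribution}

The two algorithms of~\cite{HKLV} rest on two properties of small treedepth. In the primal case,
the optimum moves by a bounded $\ell_\infty$-distance when the lattice is refined. In the dual
case, Graver elements have bounded support, so a step is a sparse update. For small treewidth both
properties fail. A coordinate may have to move by $\Omega(n)$, and each unit of that movement may
change $\Omega(n)$ variables. This leads to the following question.
\begin{quote}
\emph{Is near-linear time a feature of treedepth, or does it extend to treewidth?}
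\end{quote}
We show that it extends.

\begin{theorem}\label{thm:main}
For some computable function $g$, there is an algorithm which, given \eqref{IP}, a feasible
solution, and numbers $w\ge\tw(A)$ and $\nu\ge\nu(A)$, finds an optimum in time
\[
g(w,\nu)\cdot n\,(\log n)^{g(w,\nu)}\cdot\log U\cdot\log F .
\]
\end{theorem}

In particular, the time is $g'(w,\nu)\,n^{1+o(1)}\log U\log F$ for a computable $g'$. The theorem
covers the following matrices.
\begin{itemize}
\item Those with small primal treewidth, $\|A\|_\infty$ and $g_\infty(A)$. Their rows have few
non-zeros, so the load is small.
\item Those with small dual treewidth and $\|A\|_\infty$ whose Graver elements have small
$\ell_1$-norm. By the Graver bounds of~\cite{EHKKLO}, these two items include both treedepth
classes.
\item Those of flow and $b$-matching problems in graphs of small treewidth. Here $\nu(A)\le4$,
because a Graver element is an alternating walk which visits no vertex three times.
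\end{itemize}
Except in the treedepth cases and for sparse Graver elements, we know of no earlier subquadratic
bound for this class of matrices as a whole, even with a linear objective. On the treedepth classes
themselves, the algorithms of~\cite{HKLV} remain better than ours: they have fewer logarithmic
factors, do not depend on $F$, and need only a comparison oracle.

The load may be replaced by the other classical numerical parameter. A matrix is \emph{totally
$\Delta$-modular} if all its subdeterminants lie in $[-\Delta,\Delta]$.

\begin{theorem}\label{thm:delta}
For some computable function $g$, the following holds for all totally $\Delta$-modular $A$ with
$\tw(A)\le w$. We have $g_\infty(A)\le g(w,\Delta)$, and \eqref{IP} can be solved from a feasible
solution in time $g(w,\Delta)\cdot n(\log n)^{g(w,\Delta)}\log U\log F$. A feasible solution can
be found, or infeasibility detected, in time
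$g(w,\Delta)\cdot n(\log n)^{g(w,\Delta)}\log^2(2+\|b,l,u\|_\infty)$.
\end{theorem}

Without the treewidth assumption, the known bounds on $g_\infty(A)$ and on proximity are of order
$n\Delta$~\cite{CGST}. Dynamic programming over domains of that size takes time $(n\Delta)^{O(w)}$.
Theorem~\ref{thm:delta} removes $w$ from the exponent of~$n$.

One of our ideas does not need sparsity at all. Hochbaum and Shanthikumar~\cite{HS} reduce
\eqref{IP} to linear problems in which each column is repeated about $n\Delta$ times. When Graver
elements have small entries, logarithmically many copies suffice.

\begin{theorem}\label{thm:reduction}
Given a feasible solution and $G\ge\max\{1,g_\infty(A)\}$, one can solve \eqref{IP} by solving
$O(\log F)$ instances of \eqref{ILP}. In each of them, the matrix consists of $O(G\log n+\log U)$
copies of each column of $A$, and the objective is integral with $\|c\|_\infty\le UF$.
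\end{theorem}

For example, minimum cost flows with polynomially bounded data can be computed in time
$|E|^{1+o(1)}$~\cite{CKLPGS}. By Theorem~\ref{thm:reduction} with $G=1$, so can optimal integral
flows for arbitrary convex arc costs given by evaluation oracles, when $U$ and $F$ are polynomially
bounded. The algorithm of~\cite{CKLPGS} for convex costs instead needs self-concordant barriers
and solves the continuous problem approximately.

\paragraph{Techniques.}
We close a quarter of the optimality gap in one pass over a tree decomposition of logarithmic
depth. The difference between an optimum and the current solution is a sum of Graver elements. At
one bag these have boundedly many \emph{types}, so a partial sum of them is described by a vector
of counts. We store partial solutions only for counts from a geometric grid, which has
polylogarithmic size.

Counts add up along the tree and therefore leave the grid. Since the equations must hold exactly,
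we cannot round them. We interpolate between stored solutions instead. The key fact
(Lemma~\ref{lem:interpolation}) is that suitable convex combinations of two partial solutions are
within $\ell_\infty$-distance $O(\log n)$ of an integral one which is no more expensive. The usual
dynamic program finds it in near-linear time.

\subsection{Related Work}

Our outer loop is the proximity scaling of~\cite{HS}, as also used in~\cite{HKLV}.
Ligthart~\cite{Lig} proved that value functions of separable convex integer programs are convex
along cosets of a suitable lattice. This led to fixed-parameter algorithms for 4-block
programs~\cite{JOW,KLL}. The cost inequality of Lemma~\ref{lem:interpolation} is a statement of
this kind, and the grouping by least common multiples in its proof follows an idea of~\cite{CKLPP}.
What we add is the logarithmic distance bound, which makes interpolation fast. Geometric grids for
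convex value functions are familiar from approximation schemes for dynamic programs~\cite{HKLOS}.
Sampling downwards from local distributions is the standard way to round on a tree decomposition.

Linear programs of small treewidth can be solved to high accuracy in near-linear time~\cite{DLY}.
This does not settle our problem, because an integer optimum can be at distance $\Omega(n)$ from
every continuous optimum, already for small treedepth~\cite{C1}.

Whether bounded subdeterminants alone give a polynomial algorithm is a well-known open problem;
see~\cite{F26} for its current state. Polynomial algorithms under additional width assumptions
appear in~\cite{CG,McF}. Aprile et al.~\cite{AFJKSWY} study matrices which are totally unimodular
up to a few rows and columns. Our Lemma~\ref{lem:nearlyTU} is close to their proximity bound,
which in turn adapts the Steinitz argument of~\cite{EW}.

\section{Preliminaries}

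We write $x\sqsubseteq y$ if $x_jy_j\ge0$ and $|x_j|\le|y_j|$ for all $j$. The Graver basis
$\G(A)$ consists of the $\sqsubseteq$-minimal non-zero vectors in
$\ker_\Z(A):=\{x\in\Z^n\mid Ax=0\}$. To \emph{center} an instance at a feasible solution is to
translate that solution to $0$ and to subtract constants so that $f_j(0)=0$ for all $j$.
Afterwards $b=0$.

We use two consequences of convexity. First, between two integers, $f_j$ lies below its chord.
Second, if $y$ and $y'$ lie in a common orthant, then
\begin{equation}\label{eq:super}
f(x+y+y')-f(x+y)\ \ge\ f(x+y')-f(x).
\end{equation}

\begin{proposition}[{\cite[Lemma 3.4]{Onn}}]\label{prop:sum}
Every $h\in\ker_\Z(A)$ is a sum $\sum_i\lambda_ig_i$ of at most $2n$ terms, with positive integers
$\lambda_i$ and $g_i\in\G(A)$, $g_i\sqsubseteq h$.
\end{proposition}

\begin{proposition}[Steinitz Lemma~\cite{GS}; see~\cite{EW}]\label{prop:steinitz}
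A multiset of vectors from $[-\Gamma,\Gamma]^k\cap\Z^k$ with sum zero can be partitioned into
multisets with sum zero and size at most $(2k\Gamma+1)^k$.
\end{proposition}

Indeed, the vectors can be ordered so that all prefix sums lie in $[-k\Gamma,k\Gamma]^k$, and a
repeated prefix sum splits the multiset. The next fact holds because a unit cube intersected with
a hyperplane $\sum_ix_i=a$, $a\in\Z$, is an integral polytope.

\begin{proposition}\label{prop:round}
If the entries of a real vector $p$ have an integral sum, then there is a random integer vector
with the same sum and with expectation $p$, whose $i$-th entry is $\lfloor p_i\rfloor$ or
$\lceil p_i\rceil$.
\end{proposition}

\paragraph{Tree decompositions.}
A tree decomposition of a graph is a tree $T$ with \emph{bags} $\chi_t$ of vertices, such that
every edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Its
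width is the largest bag size minus one. If $T$ is rooted, $T_t$ denotes the subtree below and
including $t$.

\begin{proposition}[\cite{Bod,BH}]\label{prop:balanced}
For fixed $w$, given an $n$-vertex graph of treewidth at most $w$, one can compute in time $O(n)$
a rooted tree decomposition with $O(n)$ nodes, depth $O(\log n)$ and width at most $3w+2$, in
which every node has at most two children.
\end{proposition}

We fix such a decomposition $(T,\chi)$ of the incidence graph, add a new root with an empty bag,
and denote the depth by $D$.

\section{Partial Sums \& Scaling}\label{sec:scaling}

A row of $A$ may be long, so we break it into partial sums. Assign each non-zero entry $A_{ij}$ to
one node whose bag contains both $i$ and $j$. For a node $t$ and a row $i\in\chi_t$, let
$s_{t,i}(x)$ be the sum of $A_{ij}x_j$ over the entries of row $i$ assigned to nodes of $T_t$. The
\emph{lift} of $x$ is $\hat x:=(x,s(x))$.

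\begin{definition}
The decomposition is \emph{$\Gamma$-bounded}, for an integer $\Gamma\ge1$, if
$\|\hat g\|_\infty\le\Gamma$ for all $g\in\G(A)$.
\end{definition}

Theorems~\ref{thm:main} and~\ref{thm:delta} are both derived from the following statement.

\begin{theorem}\label{thm:core}
If the decomposition is $\Gamma$-bounded, then \eqref{IP} can be solved from a feasible solution
in time $g(w,\Gamma)\cdot n(\log n)^{g(w,\Gamma)}\log U\log F$, for a computable function $g$.
\end{theorem}

\begin{proof}[of Theorem~\ref{thm:main}]
By the definition of the load, every decomposition is $\nu$-bounded. \qed
\end{proof}

Until the end of Section~\ref{sec:algorithm}, the decomposition is $\Gamma$-bounded, and the
constants in $O(\cdot)$, also in exponents, are computable functions of $w$ and $\Gamma$. The work
lies in the next lemma, which we prove in Section~\ref{sec:algorithm}.

\begin{lemma}[Improvement Lemma]\label{lem:improve}
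Consider an instance which is centered at a feasible solution, satisfies
$\|u-l\|_\infty\le4n\Gamma$, and has optimal value $f^*$. In time $n(\log n)^{O(1)}$ one can find
a feasible $x$ with $f(x)\le f^*/4$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:core}]
Center the instance. For $e=\lceil\log_2U\rceil,\dots,1,0$ we compute an optimum among the feasible
points of $2^e\Z^n$. For the first value of $e$, the only such point is $0$. For a later value,
divide the variables by $2^e$ and round the bounds inwards. We obtain an instance with the same
matrix, for which we know a point $x^0$ that is optimal among the feasible points of $2\Z^n$.

Let $z$ be an optimum closest to $x^0$ in the $\ell_1$-norm, and write $z-x^0=\sum_i\lambda_ig_i$
by Proposition~\ref{prop:sum}. Suppose that $\lambda_i\ge2$. Then $x^0+2g_i$ is a feasible point of
$2\Z^n$, and \eqref{eq:super} gives $f(z)-f(z-2g_i)\ge f(x^0+2g_i)-f(x^0)\ge0$. So $z-2g_i$ is a
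closer optimum, a contradiction. Hence $\|z-x^0\|_\infty\le2n\Gamma$, and we may restrict the
bounds to this distance from $x^0$.

Now repeatedly center at the current solution and apply Lemma~\ref{lem:improve}, until there is no
improvement. The last solution is optimal. The optimality gap is an integer less than $F$ and is
multiplied by at most $3/4$ each time, so there are $O(\log F)$ repetitions. \qed
\end{proof}

\paragraph{The extended system.}
From now on we regard the $s_{t,i}$ as \emph{auxiliary} variables, without bounds or costs, and we
call the $x_j$ \emph{original}. The \emph{equations at $t$} are, for all rows $i\in\chi_t$,
\[
s_{t,i}=\sum_{r\text{ child of }t,\ i\in\chi_r}s_{r,i}+\sum_{A_{ij}\text{ assigned to }t}A_{ij}x_j,
\]
together with $s_{t,i}=0$ if $i$ is not in the bag of the parent of $t$. The integer solutions of
all these equations are exactly the lifts of the vectors in $\ker_\Z(A)$.

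Let $B_t$ consist of the $x_j$ with $j\in\chi_t$, the $s_{t,i}$ with $i\in\chi_t$, and the
$s_{r,i}$ with $r$ a child of $t$ and $i\in\chi_r\cap\chi_t$. Then $|B_t|\le k:=9w+9$, and $B_t$ is
empty at the root. The equations at $t$ involve only variables of $B_t$. For each variable, the
nodes $t$ whose set $B_t$ contains it form a subtree. Put $V_t:=\bigcup_{r\in T_t}B_r$.

\begin{definition}
A \emph{partial solution at $t$} is a vector $a\in\Z^{V_t}$ which satisfies the equations at all
nodes of $T_t$ and the bounds of the original variables in $V_t$. Its cost, $\cost_t(a)$, is the
sum of $f_j(a_j)$ over the columns $j$ whose topmost node lies in $T_t$.
\end{definition}

At the root, the partial solutions are the lifts of feasible solutions, and the cost is $f$.

\section{Interpolation}\label{sec:interpolation}

We first describe a way to pass a selection of vectors down the tree. It is used both here and in
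Section~\ref{sec:algorithm}.

A \emph{type} at $t$ is a vector $\tau\in\Z^{B_t}$. For a finitely supported vector $\mu$ of
counts, indexed by types, put $y(\mu):=\sum_\tau\mu(\tau)\,\tau$. Let $\PP$ be a finite multiset of
integer vectors which are defined on $V_t$, and let $r$ be a child of $t$. Let $N_t(\tau)$ be the
number of members of $\PP$ whose restriction to $B_t$ is $\tau$. Let $N_{tr}(\tau,\sigma)$ be the
number of those which moreover restrict to $\sigma$ on $B_r$. If $N_t(\tau)>0$, put
$P_r(\tau,\sigma):=N_{tr}(\tau,\sigma)/N_t(\tau)$.

Given an integer vector $0\le\mu\le N_t$, apply Proposition~\ref{prop:round} to
$\mu(\tau)P_r(\tau,\cdot)$ for each $\tau$. The results are the rows of a matrix $\pi$, which we
call a \emph{random split} of $\mu$. It has row sums $\mu$, and
\begin{equation}\label{eq:split}
0\le\pi\le N_{tr},\qquad \E\,\pi(\tau,\sigma)=\mu(\tau)P_r(\tau,\sigma),\qquad
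|\pi(\tau,\sigma)-\mu(\tau)P_r(\tau,\sigma)|\le1 .
\end{equation}
In particular, $\pi(\tau,\sigma)>0$ only if $\tau$ and $\sigma$ agree on $B_t\cap B_r$. Therefore
the vector $\mu'$ of column sums satisfies $\mu'\le N_r$, and $y(\mu')$ agrees with $y(\mu)$ on
$B_t\cap B_r$.

\begin{lemma}[Interpolation Lemma]\label{lem:interpolation}
There are positive integers $M=O(1)$ and $R=O(\log n)$ with the following property. Let $\tau$ be
the restriction to $B_t$ of $\hat g$ for some $g\in\G(A)$. Let $a,a'$ be partial solutions at $t$
such that $a'-a$ equals $\kappa M\tau$ on $B_t$, for an integer $\kappa\ge1$. Let
$\lambda\in[0,1]$ with $\lambda\kappa\in\Z$, and put $z:=(1-\lambda)a+\lambda a'$. Then there is a
partial solution $a''$ at $t$ which agrees with $z$ on $B_t$ and satisfies
\[
\|a''-z\|_\infty\le R,\qquad \cost_t(a'')\le(1-\lambda)\cost_t(a)+\lambda\,\cost_t(a').
\]
\end{lemma}

\begin{proof}
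Put $\ell:=(2k\Gamma+1)^k$, $\Lambda:=\mathrm{lcm}(1,\dots,\ell)$ and $M:=\ell\Lambda$.

\emph{Decomposition.} Extend $a'-a$ by $\kappa M\hat g$ on the variables outside $V_t$. Both
vectors agree on $B_t$, so the result satisfies all equations and is the lift of a kernel vector.
Apply Proposition~\ref{prop:sum}, lift the terms, and restrict them to $V_t$. This writes $a'-a$ as
a sum of \emph{pieces}, counted with repetition. Each piece has norm at most $\Gamma$, satisfies
the equations of $T_t$, and is conformal to $a'-a$ on the original variables.

\emph{Bundling.} The restrictions of the pieces to $B_t$, together with $\kappa M$ copies of
$-\tau$, sum to zero. Partition them by Proposition~\ref{prop:steinitz} into groups of size at most
$\ell$. The \emph{weight} of a group is its number of copies of $-\tau$. The pieces in a group of
weight $p$ sum to $p\tau$ on $B_t$.

For each $p\in[\ell]$, merge groups of weight $p$ into blocks of weight $\Lambda$ for as long as
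possible. The groups of positive weight which are left over have total weight less than
$\ell\Lambda=M$. This total is a multiple of $\Lambda$, because $\kappa M$ is. Adding blocks, we
complete them to a bundle of weight $M$, and we merge the other blocks into bundles of weight $M$
as well. Each group of weight zero is a bundle by itself.

Let $\PP$ be the multiset which contains, for every bundle, the sum of its pieces. Its members sum
to $a'-a$ and have norm at most $\Gamma':=M\ell\Gamma$. On $B_t$, the $\kappa$ members of positive
weight equal $M\tau$, and the others vanish. At any node, $\PP$ has at most $q':=(2\Gamma'+1)^k$
types.

\emph{Rounding.} Obtain $\mu_t$ by rounding each entry of $\lambda N_t$ up or down at random,
preserving its expectation. Since $\lambda\kappa$ is an integer, $y(\mu_t)=\lambda\kappa M\tau$.
Going down $T_t$, let $\mu_r$ be the column sums of a random split of the vector at the parent
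of~$r$.

The vectors $y(\mu_r)$ agree on shared variables, so they define one vector $d\in\Z^{V_t}$. It
satisfies the equations of $T_t$, because all members of $\PP$ do. The matrix $P_r$ is stochastic
and maps the counts $N$ at the parent to $N_r$. Thus \eqref{eq:split} gives, by induction on the
depth,
\[
\E\mu_r=\lambda N_r,\qquad \|\mu_r-\lambda N_r\|_1\le(D+1)q'^2 .
\]
Since $y(N_r)$ is the restriction of $a'-a$ to $B_r$, we conclude that $\E d=\lambda(a'-a)$ and
$\|a+d-z\|_\infty\le R:=(D+1)q'^2\Gamma'$.

Let $x_j\in B_r$ be an original variable. As $\mu_r\le N_r$, the entry $d_j$ is the sum of the
$j$-th entries of some of the members of $\PP$. So $a_j+d_j$ lies between $a_j$ and $a'_j$. Hence
$a+d$ is a partial solution, and $f_j(a_j+d_j)$ is at most the value of the chord of $f_j$ between
$a_j$ and $a'_j$. The chord is affine, so
$\E\,\cost_t(a+d)\le(1-\lambda)\cost_t(a)+\lambda\,\cost_t(a')$. Some outcome $a'':=a+d$ attains
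this bound. \qed
\end{proof}

The randomness occurs only in the proof. Define $\Mix_t(a,a',\lambda)$ to be a cheapest partial
solution at $t$ which agrees with $z=(1-\lambda)a+\lambda a'$ on $B_t$ and is within
$\ell_\infty$-distance $R$ of $z$. It is $\bot$ if there is none, or if $a$ or $a'$ is $\bot$. Each
variable has at most $2R+1$ possible values. The usual dynamic program, with one table entry per
assignment to a set $B_r$, thus computes $\Mix_t$ in time $|T_t|(\log n)^{O(1)}$.

\section{Improvement Algorithm}\label{sec:algorithm}

We now prove Lemma~\ref{lem:improve}. Let $\T_t$ be the set of types at $t$ of norm at most
$\Gamma$, and put
\[
q:=(2\Gamma+1)^k,\quad K:=4n^2\Gamma,\quad \eta:=\frac1{3D+3},\quad \delta:=\frac\eta q,\quad
C:=\max\Big\{\frac{2M}\delta,\ 8(1+Dq^2)\Big\}.
\]
Then $|\T_t|\le q$. The \emph{grid} $Q$ consists of $0,1,\dots,C$ and of all numbers
$p+M\lfloor(1+\delta/4)^i\rfloor\le2K$ with integers $0\le p<M$ and $i\ge0$. It has $O(\log^2n)$
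elements.

For an integer $0\le a\le K$, let $a^-\le a\le a^+$ be the nearest elements of $Q$ which are
congruent to $a$ modulo $M$. They exist, and
\begin{equation}\label{eq:grid}
a^+-a^-\le\delta a .
\end{equation}
This is clear for $a\le C$. For $a=p+Mp'>C$ with $0\le p<M$, choose $i$ with
$(1+\delta/4)^i\le p'<(1+\delta/4)^{i+1}$. The grid points given by $i$ and $i+1$ enclose $a$ and
differ by at most $\delta a/4+M\le\delta a$.

\paragraph{Tables.}
Going from the leaves to the root, we compute for every node $t$ and every $\mu\in Q^{\T_t}$ an
entry $S_t[\mu]$. It is either $\bot$ or a partial solution at $t$ which equals $y(\mu)$ on $B_t$.

Once the table of $t$ is known, we define $\Eval_t(\mu)$ for all $\mu$ with entries in
$Q\cup\{0,\dots,K\}$. If all entries lie in $Q$, it is $S_t[\mu]$. Otherwise take the first $\tau$
with $a:=\mu(\tau)\notin Q$. Obtain $\mu^-$ and $\mu^+$ by replacing this entry with $a^-$ and
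$a^+$, and set
\[
\Eval_t(\mu):=\Mix_t\Big(\Eval_t(\mu^-),\ \Eval_t(\mu^+),\ \frac{a-a^-}{a^+-a^-}\Big).
\]
Unless it is $\bot$, the result equals $y(\mu)$ on $B_t$. It is computed from at most $2^q$ table
entries, whose indices we call the \emph{corners} of $\mu$.

Let $r$ be a child of $t$. A \emph{coarse split} of $\mu\in Q^{\T_t}$ is a non-negative integer
matrix $\pi$, indexed by $\T_t\times\T_r$, such that
\begin{itemize}
\item its row sums are $\mu$ and its column sums are at most $K$,
\item $\pi(\tau,\sigma)>0$ only if $\tau$ and $\sigma$ agree on $B_t\cap B_r$, and
\item in each row, at most one entry lies outside $Q$.
\end{itemize}
The entry $S_t[\mu]$ is computed as follows.
\begin{enumerate}
\item If $y(\mu)$ violates a bound or an equation at $t$, return $\bot$.
\item For each child $r$, compute $\Eval_r(\mu')$ for the column sums $\mu'$ of every coarse split
of $\mu$, and keep a cheapest result. If all results for some child are $\bot$, return $\bot$.
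\item Return the vector which combines $y(\mu)$ with the results kept for the children. These agree
on shared variables, by the second property of a coarse split.
\end{enumerate}
The algorithm outputs the cheapest among $0$ and the entries at the root.

\begin{proof}[of Lemma~\ref{lem:improve}]
Each table has at most $|Q|^q$ entries. Each entry has at most $(q|Q|^q)^q$ coarse splits per
child, and each split causes fewer than $2^q$ calls of $\Mix$. Since $\sum_t|T_t|=O(nD)$, the total
time is $n(\log n)^{O(1)}$. It remains to bound the cost of the output, and we may assume $f^*<0$.

\emph{A linear upper bound.} Let $h$ be an optimum. Write it as a conformal sum of Graver elements,
with repetitions, and let $\PP$ be the multiset of their lifts. Then $|\PP|\le\|h\|_1\le K$. Define
$N_t$, $N_{tr}$ and $P_r$ from $\PP$ as in Section~\ref{sec:interpolation}. Put
$c_j:=f_j(h_j)/h_j$, or $c_j:=0$ if $h_j=0$. By convexity,
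\begin{equation}\label{eq:chord}
f_j(a)\le c_ja\qquad\text{for all integers $a$ between $0$ and $h_j$.}
\end{equation}
Let $J_t$ be the set of columns whose topmost node is $t$. For the types with $N_t(\tau)>0$, define
recursively
\[
\bar c_t(\tau):=\sum_{j\in J_t}c_j\tau_j+\sum_{r\text{ child of }t}\ \sum_\sigma
P_r(\tau,\sigma)\,\bar c_r(\sigma),
\]
and put $L_t(\mu):=\sum_\tau\mu(\tau)\bar c_t(\tau)$ for $0\le\mu\le N_t$. By induction, $L_t(N_t)$
is the sum of $c_jh_j$ over the columns whose topmost node is in $T_t$. At the root it equals
$f^*$.

\emph{Small vectors.} Given integer vectors $\mu$ and $N$ with the same index set, call $\mu$
\emph{$(\rho,E)$-small} for $N$ if
\[
0\le\mu\le N\qquad\text{and}\qquad\sum_\tau\max\{0,\ \mu(\tau)-\rho N(\tau)\}\le E .
\]
An \emph{inflation} replaces some entries $a>C$ by non-negative integers which are at most
$(1+\eta)a$, and keeps the other entries. We claim:
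\begin{quote}
$(*)$ If $\rho\le1/2$ and $E\le C/4$, then an inflation of a $(\rho,E)$-small vector is
$((1+\eta)\rho,(1+\eta)E)$-small.
\end{quote}
The bound on the sum is immediate. An entry $a>C$ satisfies $a\le N(\tau)/2+a/4$, hence
$a\le\frac23N(\tau)$ and $(1+\eta)a\le N(\tau)$. This proves $(*)$.

For $0\le d\le D$, put
\[
\rho_d:=\tfrac14(1+\eta)^{2d+1},\qquad E_d:=(1+\eta)^{2d+1}(1+dq^2).
\]
As $(1+\eta)^{2D+1}\le e^{2/3}<2$, we have $\rho_d\le1/2$ and $E_d\le C/4$. All parameters below
are bounded by $\rho_D$ and $E_D$, so $(*)$ always applies.

\emph{The invariant.} We show the following by induction from the leaves.
\begin{quote}
If $t$ has depth $d$ and $\mu\in Q^{\T_t}$ is $(\rho_d,E_d)$-small for $N_t$, then
$S_t[\mu]\ne\bot$ and $\cost_t(S_t[\mu])\le L_t(\mu)$.
\end{quote}
Since $\mu\le N_t$, the vector $y(\mu)$ is a sum of restrictions of some members of $\PP$. It
therefore satisfies the equations at $t$, and each original coordinate lies between $0$ and $h_j$.
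So step~1 does not return $\bot$. By \eqref{eq:chord}, the columns in $J_t$ cost at most
$\sum_\tau\mu(\tau)\sum_{j\in J_t}c_j\tau_j$. It remains to show, for each child $r$, that step~2
finds a result of cost at most
\begin{equation}\label{eq:goal}
\sum_{\tau,\sigma}\mu(\tau)P_r(\tau,\sigma)\,\bar c_r(\sigma).
\end{equation}

Take a random split $\pi$ of $\mu$. We have
\[
\mu(\tau)P_r(\tau,\sigma)-\rho_dN_{tr}(\tau,\sigma)
=\big(\mu(\tau)-\rho_dN_t(\tau)\big)P_r(\tau,\sigma).
\]
Together with \eqref{eq:split}, this shows that $\pi$ is $(\rho_d,E_d+q^2)$-small for $N_{tr}$.

Next we make $\pi$ coarse. In each row, single out one largest entry $a^*$. Replace every other
entry $a\notin Q$ of the row by $a^-$ or $a^+$, at random and with expectation $a$. Then adjust
$a^*$ so that the row sum is restored. By \eqref{eq:grid}, an entry $a$ changes by at most
$\delta a$, and $a^*$ changes by at most $q\delta a^*=\eta a^*$. Only entries larger than $C$
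change. So this is an inflation, and it preserves the expectation of $\pi$.

By $(*)$, the new matrix is $((1+\eta)\rho_d,(1+\eta)(E_d+q^2))$-small for $N_{tr}$. In particular
it is at most $N_{tr}$, so it is a coarse split. Its vector $\mu'$ of column sums is small for
$N_r$ with the same parameters, and $\E L_r(\mu')$ equals \eqref{eq:goal}.

Every corner of $\mu'$ is an inflation of $\mu'$, by \eqref{eq:grid}. By $(*)$ it is
$(\rho_{d+1},E_{d+1})$-small. By induction, the table entry at each corner is defined and costs at
most the value of $L_r$ at that corner.

Now consider a call of $\Mix_r$ made by $\Eval_r(\mu')$, for a type $\sigma$ with
$a=\mu'(\sigma)\notin Q$. Then $N_r(\sigma)>0$, so $\sigma$ is the restriction of the lift of a
Graver element. On $B_r$ the two arguments differ by $(a^+-a^-)\sigma$, and both $a^+-a^-$ and
$a-a^-$ are multiples of $M$. Hence Lemma~\ref{lem:interpolation} applies. Since $L_r$ is linear,
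induction on the number of entries outside $Q$ gives $\Eval_r(\mu')\ne\bot$ and
$\cost_r(\Eval_r(\mu'))\le L_r(\mu')$. For some outcome of the random choices, this is at most
\eqref{eq:goal}. Step~2 tries all coarse splits, so the invariant holds.

\emph{The root.} Here there is a single type, with count $|\PP|$ and with $\bar c=f^*/|\PP|<0$. The
count $\lceil|\PP|/4\rceil$ is $(1/4,1)$-small. By $(*)$, the grid point
$\mu:=\lceil|\PP|/4\rceil^+$ is $(\rho_0,E_0)$-small. Its table entry costs at most
$\mu f^*/|\PP|\le f^*/4$. \qed
\end{proof}

\section{Bounded Subdeterminants}\label{sec:delta}

In this section $A$ is totally $\Delta$-modular. We show that the decomposition of
Proposition~\ref{prop:balanced} is $\Gamma$-bounded for some $\Gamma$ depending only on $w$ and
$\Delta$. We identify a set of vertices of the incidence graph with the submatrix that it induces.
For a set $S$ of rows and columns, $A-S$ is obtained by deleting them, and its \emph{components}
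are those of its incidence graph.

Let $Y_t$ be the set of vertices which occur in bags of $T_t$ but not in $\chi_t$. All neighbours
of $Y_t$ lie in $Y_t\cup\chi_t$. Thus, if $\chi_t\subseteq S$, then $Y_t\setminus S$ is a union of
components of $A-S$.

\begin{lemma}\label{lem:hitting}
There is a set $S$ of at most $(9w+9)\log_2\Delta$ rows and columns such that $A-S$ is totally
unimodular.
\end{lemma}

\begin{proof}
Start with $S=Z=\emptyset$. While $Y_t\setminus Z$ is not totally unimodular for some $t$, choose a
lowest such $t$. Record a square submatrix of $Y_t\setminus Z$ whose determinant has absolute value
at least $2$. Add the bags of $t$ and of its children to $S$, and add $Y_t\cup\chi_t$ to $Z$.

A recorded submatrix is disjoint from the later ones and not adjacent to them. Together they form a
block-diagonal submatrix of $A$, so there are at most $\log_2\Delta$ rounds.

For the final $S$, every set $Z$ that occurred meets $A-S$ in a union of components. Consider a
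component. If it never enters $Z$, it is totally unimodular because the root does not qualify at
the end. Otherwise it enters $Z$ in the round of some node $t$. It avoids the bags of $t$ and its
children, so just before that round it lies in $Y_r\setminus Z$ for a child $r$. This set was
totally unimodular by the choice of $t$. \qed
\end{proof}

A \emph{circuit} of a matrix is a non-zero integer kernel vector of minimal support whose entries
are coprime. Every real kernel vector is a non-negative combination of circuits whose non-zero
entries have the same signs as its own. By Cramer's rule, a circuit $d$ of a submatrix of $A$,
padded with zeros, satisfies
\begin{equation}\label{eq:cramer}
\|d\|_\infty\le\Delta\qquad\text{and}\qquad\|Ad\|_\infty\le\Delta .
\end{equation}
The circuits of a totally unimodular matrix have entries in $\{0,\pm1\}$.

\begin{lemma}\label{lem:nearlyTU}
Suppose that $A-S$ is totally unimodular and $|S|\le p$, where $p\ge1$. Put
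$L:=p\Delta(2\Delta+1)^p$ and $\ell:=(2pL\Delta+1)^p$. Let $X$ be the set of columns of a union of
components of $A-S$. Then all $g\in\G(A)$ and all rows $i$ satisfy
\[
\|g\|_\infty\le\ell L\Delta,\qquad\Big|\sum_{j\in X}A_{ij}g_j\Big|\le2\ell L\Delta .
\]
\end{lemma}

\begin{proof}
Let $A'$ be $A$ without the rows in $S$, and let $J$ be the set of columns in $S$. Fix
$v\in\G(A')$.

We first show $\|v_J\|_1\le L$. Write $v=\sum_i\lambda_id_i$ with sign-compatible circuits $d_i$ of
$A'$. The restrictions $(d_i)_J$ take at most $(2\Delta+1)^p$ values, each of $\ell_1$-norm at most
$p\Delta$. If $\|v_J\|_1>L$, then the circuits with some common non-zero restriction $\tau$ have
total coefficient at least $1$. So a convex combination $z$ of them lies between $0$ and $v$, and
$z_J=\tau$. Since $A-S$ is totally unimodular, the polytope
\[
\{z'\mid A'z'=0,\ z'_J=\tau,\ \lfloor z\rfloor\le z'\le\lceil z\rceil\}
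\]
contains an integer point $z'$. We have $z'\sqsubseteq v$ and $z'\notin\{0,v\}$, which contradicts
$v\in\G(A')$.

Next let $I$ be the set of rows of the components which define $X$. These rows vanish outside
$X\cup J$, so $v_{X\cup J}$ is in the kernel of the submatrix with rows $I$ and columns $X\cup J$.
Write it as $\sum_i\lambda_id_i$ with sign-compatible circuits of that submatrix. If some $d_i$
vanishes on $J$, then it has entries in $\{0,\pm1\}$ and lies in the kernel of $A'$. It is then
conformal to $v$, so $v=d_i$. Otherwise $\sum_i\lambda_i\le\|v_J\|_1\le L$. In both cases,
$v_{X\cup J}$ is a non-negative combination of circuits with total coefficient at most $L$.

By \eqref{eq:cramer} and $\|A\|_\infty\le\Delta$, we obtain
$|\sum_{j\in X}A_{ij}v_j|\le L\Delta+\Delta\|v_J\|_1\le2L\Delta$ for every row $i$. Taking all
components of $A-S$, we also obtain $\|v\|_\infty\le L\Delta$ and $\|Av\|_\infty\le L\Delta$.

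Finally, $g\in\G(A)$ is a conformal sum of elements $v$ of $\G(A')$. The vectors $Av$, restricted
to the rows in $S$, sum to zero. No proper non-empty part of them does, because $g$ is minimal. By
Proposition~\ref{prop:steinitz} there are at most $\ell$ terms, and both bounds follow. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:delta}]
Take $S$ from Lemma~\ref{lem:hitting}. For a node $t$, apply Lemma~\ref{lem:nearlyTU} to the set
$S\cup\chi_t$, with $X$ the set of columns in $Y_t\setminus S$. This bounds $g_\infty(A)$. The
partial sum $s_{t,i}(g)$ consists of $\sum_{j\in X}A_{ij}g_j$ and at most $|S\cup\chi_t|$ further
terms, each at most $\Delta\|g\|_\infty$ in absolute value. So the decomposition is
$\Gamma$-bounded for a computable $\Gamma=\Gamma(w,\Delta)$, and Theorem~\ref{thm:core} applies.

To find a feasible solution, add a slack variable to each row $i$, ranging between $0$ and
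$(b-Al)_i$, and minimize the sum of the absolute values of the slacks. Setting $x=l$ gives a
feasible solution of this problem. Its matrix $(A\ I)$ is totally $\Delta$-modular and has
incidence treewidth at most $\max\{w,1\}$. Its parameters $U$ and $F$ are polynomial in $n$,
$\Delta$ and $\|b,l,u\|_\infty$, so the first part applies. \qed
\end{proof}

\section{Reduction to Linear Objectives}

The chord bound \eqref{eq:chord} and a geometric grid are useful for every matrix, provided that an
algorithm for linear objectives is available.

\begin{proof}[of Theorem~\ref{thm:reduction}]
Center the instance at the current solution, and let $C$ be the least power of two with
$C\ge24G\ln(2n)$. The \emph{breakpoints} of $x_j$ are those numbers in $[l_j,u_j]$ which are
integers of absolute value at most $C$, or of the form $\pm2^iC$ with $i\ge1$. Let $\tilde f_j$
interpolate $f_j$ linearly between consecutive breakpoints, and restrict $x_j$ to their convex
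hull. Then $\tilde f:=\sum_j\tilde f_j$ is convex and $\tilde f\ge f$.

Minimizing $\tilde f$ is an instance of \eqref{ILP} with one copy of column $j$ for each linear
piece of $\tilde f_j$. The lengths of the pieces are powers of two, so multiplying by the largest
length gives an integral objective with $\|c\|_\infty\le UF$. We show that the minimum of
$\tilde f$ is at most $f^*/16$, where $f^*<0$ is the optimal value. Then $O(\log F)$ repetitions
reach an optimum, as in the proof of Theorem~\ref{thm:core}.

Let $h$ be an optimum, and define $c_j$ as in \eqref{eq:chord}. Write $h$ as a conformal sum of
Graver elements $g_i$, with repetitions, so that $\sum_icg_i=f^*$. Select each $g_i$ with $cg_i<0$
independently with probability $1/8$, and let $z$ be the sum of the selected elements. Call $z$
\emph{good} if $|z_j|\le|h_j|/2$ whenever $|h_j|>C$.

Condition on a given element being selected, and let $|h_j|>C$. That element contributes at most
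$G\le|h_j|/4$ to $|z_j|$. The others contribute independent terms in $[0,G]$, with total
expectation at most $|h_j|/8$. By the Chernoff bound, their sum exceeds $|h_j|/4$ with probability
at most $\exp(-|h_j|/(24G))\le1/(2n)$. So $z$ is good with conditional probability at least $1/2$.
It follows that
\[
\E\big[cz\cdot\mathbf 1_{z\text{ good}}\big]\le\frac1{16}\sum_{i:\ cg_i<0}cg_i\le\frac{f^*}{16},
\]
and some good $z$ has $cz\le f^*/16$.

For a good $z$ and each $j$, there is a breakpoint $\beta$ between $0$ and $h_j$ such that $z_j$
lies between $0$ and $\beta$. We have $\tilde f_j(0)=0$ and
$\tilde f_j(\beta)=f_j(\beta)\le c_j\beta$, so convexity gives $\tilde f_j(z_j)\le c_jz_j$. Hence
$\tilde f(z)\le f^*/16$. \qed
\end{proof}

\subsection*{Open Problems}

We leave three questions. First, can the factor $\log F$ be removed from Theorem~\ref{thm:main}, as
it can for treedepth~\cite{HKLV}? Second, can the exponent of $\log n$ be made independent of the
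parameters? Third, is $g_\infty(A)$ bounded by a function of $\Delta$ alone for all totally
$\Delta$-modular matrices? If so, Theorem~\ref{thm:reduction} would give a reduction of near-linear
size for every such matrix.

\begin{thebibliography}{99}

\bibitem{AFJKSWY} Aprile, M., Fiorini, S., Joret, G., Kober, S., Seweryn, M.T., Weltge, S.,
Yuditsky, Y.: Integer programs with nearly totally unimodular matrices: the cographic case. In:
SODA (2025)

\bibitem{Bod} Bodlaender, H.L.: A linear-time algorithm for finding tree-decompositions of small
treewidth. SIAM J. Comput. 25 (1996)

\bibitem{BH} Bodlaender, H.L., Hagerup, T.: Parallel algorithms with optimal speedup for bounded
treewidth. SIAM J. Comput. 27 (1998)

\bibitem{CKLPGS} Chen, L., Kyng, R., Liu, Y.P., Peng, R., Probst Gutenberg, M., Sachdeva, S.:
Maximum flow and minimum-cost flow in almost-linear time. In: FOCS (2022)

\bibitem{CGST} Cook, W., Gerards, A.M.H., Schrijver, A., Tardos, \'E.: Sensitivity theorems in
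integer linear programming. Math. Program. 34 (1986)

\bibitem{C1} Cslovjecsek, J., Eisenbrand, F., Hunkenschr\"oder, C., Rohwedder, L., Weismantel, R.:
Block-structured integer and linear programming in strongly polynomial and near linear time. In:
SODA (2021)

\bibitem{C2} Cslovjecsek, J., Eisenbrand, F., Pilipczuk, M., Venzin, M., Weismantel, R.: Efficient
sequential and parallel algorithms for multistage stochastic integer programming using proximity.
In: ESA (2021)

\bibitem{CKLPP} Cslovjecsek, J., Kouteck\'y, M., Lassota, A., Pilipczuk, M., Polak, A.:
Parameterized algorithms for block-structured integer programs with large entries. In: SODA (2024)

\bibitem{CG} Cunningham, W.H., Geelen, J.: On integer programming and the branch-width of the
constraint matrix. In: IPCO (2007)

\bibitem{DLY} Dong, S., Lee, Y.T., Ye, G.: A nearly-linear time algorithm for linear programs with
small treewidth. In: STOC (2021)

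\bibitem{EHKKLO} Eisenbrand, F., Hunkenschr\"oder, C., Klein, K.-M., Kouteck\'y, M., Levin, A.,
Onn, S.: An algorithmic theory of integer programming. arXiv:1904.01361

\bibitem{EW} Eisenbrand, F., Weismantel, R.: Proximity results and faster algorithms for integer
programming using the Steinitz lemma. ACM Trans. Algorithms 16 (2020)

\bibitem{F26} Fiorini, S., Gollin, J.P., Huynh, T., Keil, S., Kwon, O., Oum, S., Sharma, R.,
Weltge, S.: Combinatorial optimization with bounded subdeterminants. arXiv:2611.13065

\bibitem{GS} Grinberg, V.S., Sevast'yanov, S.V.: Value of the Steinitz constant. Funct. Anal.
Appl. 14 (1980)

\bibitem{HKLOS} Halman, N., Klabjan, D., Li, C.-L., Orlin, J., Simchi-Levi, D.: Fully polynomial
time approximation schemes for stochastic dynamic programs. SIAM J. Discrete Math. 28 (2014)

\bibitem{HS} Hochbaum, D.S., Shanthikumar, J.G.: Convex separable optimization is not much harder
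than linear optimization. J. ACM 37 (1990)

\bibitem{HKLV} Hunkenschr\"oder, C., Kouteck\'y, M., Levin, A., Vu, T.A.: (Near)-optimal algorithms
for sparse separable convex integer programs. arXiv:2505.22212

\bibitem{JK} Jansen, B.M.P., Kratsch, S.: A structural approach to kernels for ILPs: treewidth and
total unimodularity. In: ESA (2015)

\bibitem{JOW} Jansen, K., Ohnesorge, F., Wambsganz, C.: A fixed-parameter algorithm for 4-block
integer programming. arXiv:2609.23711

\bibitem{KLL} Kouteck\'y, M., Lassota, A., Ligthart, K.: 4-block integer programming is in FPT.
arXiv:2609.26746

\bibitem{KLO} Kouteck\'y, M., Levin, A., Onn, S.: A parameterized strongly polynomial algorithm for
block structured integer programs. In: ICALP (2018)

\bibitem{Lig} Ligthart, K.: Value functions of separable convex integer programs are periodically
convex. arXiv:2606.30330

\bibitem{McF} McFarland, C.: Totally $\Delta$-modular tree decompositions of graphic matrices for
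integer programming. arXiv:2602.01499

\bibitem{Onn} Onn, S.: Nonlinear Discrete Optimization. European Mathematical Society (2010)

\end{thebibliography}
\end{document}
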